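\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\d}{\mathrm d}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
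\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Allen--Cahn equation with localized noise]{The invariant measures of the Allen--Cahn equation with localized jump-diffusion noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the Allen--Cahn equation with Neumann boundary conditions, driven by Wiener and jump noise that may act on a small part of the domain only. The dimension and the interface width are arbitrary, and both the Flory--Huggins and the quartic potential are covered. If the noise has one direction of constant sign, there are finitely many ergodic invariant measures, and the law of every solution converges to a mixture of them at a uniform exponential rate. If the noise can push upwards wherever it acts, the ergodic measures correspond to the minimal ordered pairs of sub- and supersolutions of an elliptic problem, which yields a necessary and sufficient condition for uniqueness. For thin interfaces we obtain a geometric control condition, sharp in uniformly convex domains: the noisy region has to meet every generalized free boundary minimal hypersurface. In particular, in dimension at least two, such a noise supported away from the boundary of a uniformly convex domain leaves exactly two ergodic measures, however strong it is.
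\end{abstract}
\maketitle

\section{Introduction}

A radiation beam or a drug reaches only part of a tissue, whereas repair and the spread of damage take place everywhere. Does randomness confined to a target region determine the long-time statistics of the whole tissue, or do some parts remember their initial state forever? Di Primio, Fritz, Scarpa and Zanella \cite{DFSZ} recently modeled damage and repair by an Allen--Cahn equation with Wiener and Poisson forcing. We answer the question for this model, written as
\begin{equation}\label{eq:main}
\begin{cases}
\d u=[\eps\Delta u+f(u)]\,\d t+\sigma(u)\displaystyle\sum_{k}g_k\,\d W_k+\int_Z J(x,u^-,z)\,\overline\mu(\d t,\d z)&\text{in }(0,\infty)\times\OO,\\
\partial_\bn u=0&\text{on }(0,\infty)\times\partial\OO,\\
u(0)=u_0&\text{in }\OO.
\end{cases}
\end{equation}
The unknown takes values in an interval $I$. In \cite{DFSZ} it is the local damage level, the potential is the Flory--Huggins one, and the guiding example is
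\begin{equation}\label{eq:FH}
I=(0,1),\quad f(r)=\theta_0(2r-1)-\theta\ln\frac r{1-r},\quad \sigma(r)=r(1-r),\quad J=\tfrac12r(1-r)\varkappa(x,z),
\end{equation}
where $\varkappa(\cdot,z)$ is the profile of a radiation track, with values in $[0,1]$. Our setting also contains the classical equation with additive noise,
\begin{equation}\label{eq:cubic}
I=\R,\qquad f(r)=r-r^3,\qquad \sigma=1,\qquad J=0.
\end{equation}

The authors of \cite{DFSZ} prove well-posedness and the existence of invariant measures. They obtain uniqueness and mixing under Dirichlet conditions, when diffusion is strong enough to make the equation a contraction. This excludes the bistable regime of small $\eps$, which is the one they simulate. The difficulty in that regime is that the noise may vanish at the pure phases, consist of a single mode, and be absent from most of the domain. No strong Feller property is available, and we shall see that irreducibility can fail.

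Our first result, Theorem~\ref{thm:structure}, describes the long-time behavior for every $\eps>0$ and every dimension. It only asks that one Wiener direction or one jump has a constant sign; its support can be arbitrarily small. Then there is a finite number $N$ of ergodic invariant measures, each attracts an open set, and the law of every solution converges exponentially fast to a mixture of them.

The second result, Theorem~\ref{thm:barriers}, identifies these measures when the noise can push the solution upwards throughout the region $D$ where it acts. They are in bijection with the minimal ordered pairs of sub- and supersolutions of an elliptic problem that take extreme values on the support of the noise. Uniqueness is equivalent to the comparison principle for that problem.

The third result, Theorem~\ref{thm:geometry}, decides the matter geometrically for symmetric double wells. In dimension one $N=1$ for all $\eps$. In higher dimensions $N=1$ for small $\eps$ provided that $D$ meets every free boundary minimal hypersurface, understood in a weak sense. In a uniformly convex domain the condition is sharp: if $\overline D$ misses one of them, then $N=2$. This parallels the geometric control condition for waves \cite{BLR}, with minimal hypersurfaces replacing rays. For example, a connected region in a disk has to meet the boundary circle and every diameter.

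The closest earlier result is due to Liu, Xiang and Zhang \cite{LXZ}. They prove exponential mixing for \eqref{eq:cubic} on an interval, with Dirichlet conditions and white noise acting on sufficiently many modes of a subinterval. Theorem~\ref{thm:geometry} shows that, for Neumann conditions, the analogous conclusion needs only one mode in dimension one and is false in higher dimensions. For noise acting on the whole domain, see Hairer and Mattingly \cite{HM}, Butkovsky and Scheutzow \cite{BS} and, for singular potentials in dimension one, Scarpa and Zanella \cite{SZ}. We are not aware of an earlier classification of the invariant measures of a parabolic equation with localized noise, or of a geometric criterion for their uniqueness.

Several of our tools have a history. Mixing of monotone chains through an exchange of order goes back to Dubins and Freedman \cite{DF}; we use it in the form found in \cite{KS,BS}. Decompositions into finitely many absorbing sets are known in finite dimension, for random diffeomorphisms \cite{Ar} and for certain monotone chains \cite{ShZ}. Stationary barriers appear as obstructions to constrained control in \cite{RZ}, and stable interfaces in necks were constructed in \cite{KoS}. Our sub- and supersolutions follow the viscosity approach to sharp interface limits \cite{ESS,KKR,BaS}. The weak notion of minimal hypersurface is a free boundary variant of White's \cite{Wh}, and we perturb it with Caffarelli's balls of variable radius \cite{Ca}.

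\textbf{Plan of the paper.} Section~\ref{sec:prelim} fixes the setting and states the results. The three theorems are proved in Sections~\ref{sec:structure}, \ref{sec:barriers} and \ref{sec:geometry}. Appendix~\ref{app} constructs the solutions path by path and establishes the estimates used in the text.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notation}
The domain $\OO\subset\R^d$, $d\ge1$, is bounded, connected and smooth, with outer normal $\bn$. Topological notions for subsets of $\Ob$ are relative to $\Ob$. The interval $I=(\ell_-,\ell_+)$ may be unbounded. The state space is the Polish space $X=C(\Ob;I)$, with the topology of uniform convergence. We write $u<v$ if the strict inequality holds at every point of $\Ob$.

Fix an increasing homeomorphism $\chi:I\to(0,1)$, the identity if $I=(0,1)$, and put
\[
M(u)=\int_\OO\chi(u)\,\d x,\qquad \dd(u,v)=\int_\OO|\chi(u)-\chi(v)|\,\d x .
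\]
For probability measures on $X$, let $\cW(\gamma,\gamma')$ be the supremum of $\int\varphi\,\d(\gamma-\gamma')$ over the functions $\varphi$ that are $1$-Lipschitz for $\dd$. This is a metric, because $\dd$ generates the Borel $\sigma$-algebra of $X$. The letters $C,c$ denote positive constants that may change from line to line.

We often use the following form of the second derivative test. If a $C^2$ function $\psi$ has a local minimum over $\Ob$ at $x_0$, and if $\partial_\bn\psi(x_0)\ge0$ in case $x_0\in\partial\OO$, then
\begin{equation}\label{eq:min}
\nabla\psi(x_0)=0,\qquad D^2\psi(x_0)\ge0 .
\end{equation}
Near each $x_0\in\Ob$ there is a smooth function $\zeta_{x_0}\ge0$ that vanishes only at $x_0$ and has zero normal derivative. One can take $|x-x_0|^2$ if $x_0\in\OO$, and otherwise $|\pi(x)-x_0|^2+\dist(x,\partial\OO)^2$, where $\pi$ is the projection onto $\partial\OO$.

\subsection{Assumptions}
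The first four assumptions hold throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)},itemsep=0.3em]
\item\label{A1} We have $\eps>0$ and $f,\sigma\in C^\infty(I)$. The function $\sigma$ is positive, $\sigma'$ is bounded, and a primitive $\Lambda$ of $1/\sigma$ maps $I$ onto $\R$.
\item\label{A2} The $W_k$ are independent Brownian motions. The functions $g_k\in C^3(\Ob)$ satisfy $\partial_\bn g_k=0$ and $\sum_k\|g_k\|_{C^3}<\infty$. We set $q=\sum_kg_k^2$ and $\mathcal G=\{\sum_ka_kg_k:\sum_ka_k^2<\infty\}$.
\item\label{A3} The space $Z$ is Polish, possibly empty, and $\nu$ is a finite measure on $Z$ with full support. The Poisson measure $\mu$ has intensity $\d t\otimes\nu$ and is independent of the $W_k$. We put $\overline\mu=\mu-\vartheta\,\d t\otimes\nu$, where $\vartheta=1$ for compensated and $\vartheta=0$ for uncompensated jumps. The function $J:\Ob\times I\times Z\to\R$ is continuous and $\nu$-integrable, and $r\mapsto r+J(x,r,z)$ is a nondecreasing map of $I$ into $I$.
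\item\label{A4} The corrected drift
\[
F(x,r)=f(r)-\tfrac12q(x)\sigma(r)\sigma'(r)-\vartheta\int_ZJ(x,r,z)\,\nu(\d z)
\]
is locally Lipschitz on $\Ob\times I$, and $\operatorname{sgn}(\Lambda(r))\,F(x,r)/\sigma(r)\le C-c\Lambda(r)^2$.
\end{enumerate}
We call \emph{kicks} the following maps of $X$ into itself:
\[
K_gu=\Lambda^{-1}(\Lambda(u)+g)\quad(g\in\mathcal G),\qquad K_zu=u+J(\cdot,u,z)\quad(z\in Z).
\]
They represent a fast excursion of the Wiener noise and a jump. Our nondegeneracy condition is as follows.
\begin{enumerate}[label=\textbf{(A\arabic*)},start=5]
\item\label{A5} There is a kick $K$ such that $Ku\ge u$ and $Ku\ne u$ for all $u\in X$.
\end{enumerate}
It holds, for instance, if $\mathcal G$ contains a nonzero function $g\ge0$. The second and third theorems need more structure.
\begin{enumerate}[label=\textbf{(B\arabic*)},itemsep=0.3em]
\item\label{B1} Let $D_0=\{q>0\}$. There is $g_*\in\mathcal G$ with $g_*>0$ on $D_0$. Moreover $J\ge0$, and there is a nonempty open set $D$, with $D_0\subset D\subset\Ob$, such that $J(x,\cdot,\cdot)=0$ for $x\notin D$, while for each $x\in D\setminus D_0$ there is $z\in Z$ with $J(x,\cdot,z)>0$ on $I$.
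\item\label{B2} We have $I=(-\ell,\ell)$ with $\ell\le\infty$. The function $f$ is odd, its only zeros are $0$ and $\pm\beta$, and $f'(\beta)<0<f'(0)$. The potential $\Phi(r)=-\int_\beta^rf$ is such that $\Phi^{-1/2}$ is integrable near $\ell$.
\end{enumerate}

\begin{remark}
Assumption \ref{B1} says that the noise acts exactly on $D$ and that jumps only add damage. It implies \ref{A5}. It allows a single Brownian motion with a nonnegative profile, as well as pure jump noise, for which $D_0=\emptyset$. It also gives
\begin{equation}\label{eq:Ff}
F(x,\cdot)=f\quad\text{for }x\notin D,\qquad F(x,\cdot)\le f\quad\text{for }x\notin D_0 .
\end{equation}
Both \eqref{eq:FH}, with $\theta>0$ and $\varkappa$ continuous and uniformly Lipschitz in $x$, and \eqref{eq:cubic} satisfy \ref{A1}, \ref{A3} and \ref{A4}. In the first case $\Lambda(r)=\ln\frac r{1-r}$ and $1/\sigma=2+2\cosh\Lambda$. Assumption \ref{B2} holds for \eqref{eq:cubic}. It holds for \eqref{eq:FH}, after the translation $u\mapsto u-\frac12$, in the double-well range $\theta_0>2\theta$.
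\end{remark}

\subsection{Main results}
Appendix~\ref{app} constructs the solution of \eqref{eq:main} for all $u_0\in X$ simultaneously. It is a Markov process in $X$, whose transition probabilities we denote by $P_t(u_0,\cdot)$. A set $\cC\subset X$ is called \emph{invariant} if it is nonempty and closed and $P_t(u,\cC)=1$ for all $u\in\cC$ and $t\ge0$.

\begin{thm}\label{thm:structure}
Assume \ref{A1}--\ref{A5}. There are finitely many pairwise disjoint invariant sets $\cT_1,\dots,\cT_N$, each with nonempty interior and carrying exactly one invariant measure $\gamma_i$, with the following properties.
\begin{enumerate}[(i)]
\item There are continuous functions $p_i:X\to[0,1]$ with $\sum_ip_i=1$, and constants $C,c>0$, such that
\[
P_t\Big(u,X\setminus\bigcup_{i}\cT_i\Big)+\cW\Big(P_t(u,\cdot),\sum_{i}p_i(u)\gamma_i\Big)\le Ce^{-ct}\qquad\forall\,u\in X,\ t\ge0 .
\]
\item The invariant measures are the convex combinations of $\gamma_1,\dots,\gamma_N$, and the ergodic ones are the $\gamma_i$.
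\item If $N=1$, any two solutions driven by the same noise satisfy $\E\,\dd(u(t),\tilde u(t))\le Ce^{-ct}$.
\item If some kick satisfies $Ku>u$ for all $u\in X$, then $N=1$.
\end{enumerate}
\end{thm}

Item (iv) applies to \eqref{eq:FH} with the Gaussian tracks of \cite{DFSZ}. It gives uniqueness and exponential mixing for every $\eps>0$, every positive jump rate and every Wiener noise as in \ref{A2}.

We now turn to noise that is really localized. A function $\varphi$ \emph{touches $v$ from below} at $x_0$ if it is $C^2$ on a neighborhood of $x_0$ in $\Ob$, satisfies $\varphi\le v$ there, and $\varphi(x_0)=v(x_0)$. It is \emph{admissible} if $\partial_\bn\varphi\le0$ at all the points of $\partial\OO$ in that neighborhood.

\begin{defin}
An \emph{upper barrier} is a lower semicontinuous function $v:\Ob\to(\ell_-,\ell_+]$ such that $v=\ell_+$ on $D$ and
\[
\eps\Delta\varphi(x_0)+F(x_0,v(x_0))\le0
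\]
whenever $v(x_0)<\ell_+$ and an admissible $\varphi$ touches $v$ from below at $x_0$. A \emph{lower barrier} is an upper semicontinuous function $v:\Ob\to[\ell_-,\ell_+)$ that equals $\ell_-$ on $D_0$ and has the symmetric property: $\eps\Delta\varphi(x_0)+F(x_0,v(x_0))\ge0$ whenever $v(x_0)>\ell_-$ and $\varphi$ touches $v$ from above at $x_0$ with $\partial_\bn\varphi\ge0$ nearby. A \emph{trap} is a nonempty set of the form
\[
[v^-,v^+]=\{u\in X:v^-\le u\le v^+\},
\]
where $v^-$ is a lower barrier and $v^+$ is an upper barrier.
\end{defin}

\begin{thm}\label{thm:barriers}
Assume \ref{A1}--\ref{A4} and \ref{B1}. The sets $\cT_1,\dots,\cT_N$ constructed in Theorem~\ref{thm:structure} are exactly the traps that are minimal for inclusion. The invariant measure is unique if and only if every lower barrier lies below every upper barrier.
\end{thm}

By \eqref{eq:Ff}, if $D=D_0$ the number $N$ depends only on $\OO$, $D$, $\eps$ and $f$. It does not see the strength of the noise or the number of its modes.

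For $p\ne0$, let $\tr_{p^\perp}A$ be the trace of a quadratic form $A$ on the hyperplane orthogonal to $p$.

\begin{defin}
Let $d\ge2$. A \emph{shelter} is a nonempty compact set $\Sigma\subset\Ob$ with the following property. Let $\phi$ be $C^2$ near $x_0\in\Sigma$, and suppose that $\phi|_\Sigma$ has a local maximum at $x_0$, that $\nabla\phi(x_0)\ne0$, and that $\partial_\bn\phi(x_0)<0$ in case $x_0\in\partial\OO$. Then
\[
\tr_{\nabla\phi(x_0)^\perp}D^2\phi(x_0)\le0 .
\]
A \emph{strict shelter} is a nonempty set $\{\rho\le0\}$, where $\rho\in C^2(\Ob)$ satisfies $|\nabla\rho|=1$ near $\{\rho=0\}$, $\Delta\rho<0$ on $\{\rho=0\}$, and $\partial_\bn\rho>0$ on $\{\rho=0\}\cap\partial\OO$.
\end{defin}

A compact minimal hypersurface $\Sigma$ that meets $\partial\OO$ orthogonally along its boundary is a shelter. Indeed, at a local maximum in $\OO$ the trace above equals $\Delta_\Sigma\phi\le0$, and at a local maximum on $\partial\OO$ one has $\partial_\bn\phi\ge0$. Examples of strict shelters are the complement of a ball compactly contained in $\OO$, and a chamber of a dumbbell, cut off by a slightly curved cap where the neck widens.

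We call $\OO$ \emph{uniformly convex} if, for some $k_0>0$,
\begin{equation}\label{eq:uc}
(y-x)\cdot\bn(y)\ge k_0|x-y|^2\qquad\forall\,y\in\partial\OO,\ x\in\Ob .
\end{equation}

\begin{thm}\label{thm:geometry}
Assume \ref{A1}--\ref{A4}, \ref{B1} and \ref{B2}.
\begin{enumerate}[(i)]
\item For every $\eps>0$, we have $N\le2$ if $\OO$ is convex, and $N=1$ if $d=1$.
\end{enumerate}
If $d\ge2$, each of the next statements holds for $\eps$ below a threshold that depends only on $f$ and on the sets named in it.
\begin{enumerate}[(i),start=2]
\item If $D$ meets every shelter of $\OO$, then $N=1$.
\item If $\OO$ is uniformly convex and $\overline D$ misses some shelter, then $N=2$.
\item If $\overline D$ misses $m$ pairwise disjoint strict shelters of $\OO$, then $N\ge2^m$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Under the same assumptions, let $d\ge2$ and let $\eps$ be small.
\begin{enumerate}[(a)]
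\item If $\OO$ is uniformly convex and $\overline D\subset\OO$, then $N=2$.
\item If, for some $x_*\in\R^d$, the set $D$ contains all $x\in\partial\OO$ with $(x-x_*)\cdot\bn(x)\ge0$, then $N=1$.
\item Let $\OO$ be a disk in the plane and let $D$ be connected. If $D$ meets $\partial\OO$ and every diameter, then $N=1$. If $\overline D$ misses $\partial\OO$ or some diameter, then $N=2$.
\end{enumerate}
\end{cor}

\begin{remark}
We do not treat Dirichlet conditions, infinite jump activity, or Wiener coefficients without a common factor $\sigma(u)$. Hence our results do not formally contain those of \cite{DFSZ,LXZ}. The rate $c$ is not explicit. Theorem~\ref{thm:barriers} is an equivalence in every domain, but we prove the converse of the geometric condition only in uniformly convex ones. We also leave aside the borderline case in which every shelter meets $\overline D$ and some shelter misses $D$.
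\end{remark}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

\subsection{Preliminaries}
Let $S_t$ be the semiflow on $X$ of the equation $\partial_tu=\eps\Delta u+F(x,u)$ with $\partial_\bn u=0$. Its fixed points are called equilibria. Let $\Gamma(u)$ be the closure of $\bigcup_{t\ge0}\supp P_t(u,\cdot)$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:basic}
Under \ref{A1}--\ref{A4} the following hold.
\begin{enumerate}[(a)]
\item Solutions of \eqref{eq:main} driven by the same noise preserve the order of their initial data. The maps $S_t$ and the kicks are continuous and order preserving. If $u\le\tilde u$, $u\ne\tilde u$ and $t>0$, then $S_tu<S_t\tilde u$.
\item The semigroup $P_t$ is Feller. For each $\eta>0$ there is a compact set $\cK\subset X$ such that $P_t(u,\cK)\ge1-\eta$ and $S_tu\in\cK$ for all $u\in X$ and $t\ge1$.
\item Every limit point of $S_tu$ as $t\to\infty$ is an equilibrium.
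\item We have $S_tu\in\supp P_t(u,\cdot)$, and $Ku\in\Gamma(u)$ for every kick $K$.
\end{enumerate}
\end{lem}

From now on $\cK$ is the set given by (b) for $\eta=\frac12$. If $V$ is open, then $P_t(\cdot,V)$ is lower semicontinuous. The Chapman--Kolmogorov equation therefore gives
\begin{equation}\label{eq:chain}
y\in\supp P_s(u,\cdot)\ \text{ and }\ P_t(y,V)>0\quad\Longrightarrow\quad P_{s+t}(u,V)>0 .
\end{equation}
Together with lower semicontinuity, this shows that $\Gamma(u)$ is invariant.

\subsection{Minimal invariant sets}\label{ss:minimal}
By (d), every invariant set is mapped into itself by $S_t$ and by all kicks. It thus meets $\cK$, contains an equilibrium, and carries an invariant measure by (b) and the Krylov--Bogoliubov theorem. Since $\cK$ is compact, a chain of invariant sets has a nonempty intersection, which is again invariant. By Zorn's lemma, every invariant set contains a minimal one.

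Let $\cC$ be minimal. Then $\Gamma(y)=\cC$ for all $y\in\cC$, so that
\begin{equation}\label{eq:access}
\text{if $y\in\cC$ and $V$ is an open set meeting $\cC$, then $P_t(y,V)>0$ for some $t$.}
\end{equation}
Take $y\in\cC$ and the kick $K$ of \ref{A5}. The points $y_j=S_1K^jy$ belong to $\cC$, and $y_0<y_1<y_2$ by (a). Hence both open sets
\[
V_-=\{u:u<y_1\},\qquad V_+=\{u:u>y_1\}
\]
meet $\cC$. Define
\[
\cT(\cC)=\text{the closure of }\{u\in X:\ y\le u\le y'\text{ for some }y,y'\in\cC\}.
\]
This set is invariant, by (a) and the Feller property. Its interior contains $y_1$, and so meets $\cC$.

\subsection{Mixing around a minimal set}
Write $\cT=\cT(\cC)$, and let $\gamma$ be an invariant measure carried by $\cC$. We prove in three steps that
\begin{equation}\label{eq:local}
\cW(P_t(u,\cdot),\gamma)\le Ce^{-ct}\qquad\forall\,u\in\cT .
\end{equation}

{\sc Step 1.} \emph{For all $u,\tilde u\in\cT$ there is $t$ such that $P_t(u,V_-)P_t(\tilde u,V_+)>0$.}

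Consider first an equilibrium $e\in\cT$. Choose $u_n\to e$ such that each $u_n$ lies between two elements of $\cC$. Applying $S_1$ and extracting subsequences in $\cK$, we find $y,y'\in\cC$ with $y\le e\le y'$. By comparison and \eqref{eq:access}, there are times $t_\pm$ with
\[
P_{t_-}(e,V_-)\ge P_{t_-}(y',V_-)>0,\qquad P_{t_+}(e,V_+)\ge P_{t_+}(y,V_+)>0 .
\]
Since $e\in\supp P_s(e,\cdot)$ for every $s$, \eqref{eq:chain} gives $P_t(e,V_\pm)>0$ for all large $t$.

Now choose $s_n\to\infty$ such that $S_{s_n}u\to e$ and $S_{s_n}\tilde u\to\tilde e$. The limits are equilibria in $\cT$, so $P_t(e,V_-)P_t(\tilde e,V_+)>0$ for some $t$. The same holds with $S_{s_n}u$ and $S_{s_n}\tilde u$ in place of $e$ and $\tilde e$ when $n$ is large. By (d) and \eqref{eq:chain}, the time $s_n+t$ has the required property.

{\sc Step 2.} \emph{The solutions starting from $u,\tilde u\in\cT$ can be coupled in such a way that}
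\begin{equation}\label{eq:order}
\P\big(u(t)\le\tilde u(t)\big)\ge1-Ce^{-ct}.
\end{equation}
By Step 1 and lower semicontinuity, the compact set $(\cT\cap\cK)^2$ is covered by finitely many open sets $G_j$ on which $P_{t_j}(u,V_-)P_{t_j}(\tilde u,V_+)>p$, for suitable times $t_j$ and some $p>0$. Divide time into blocks of length $T=1+\max_jt_j$.

If the first solution lies below the second at the beginning of a block, drive both by the same noise during that block. Otherwise use independent noises for one unit of time. With probability at least $\frac14$ both solutions are then in $\cK$. In that case keep the noises independent for a further time $t_j$, where $G_j$ is the first set containing the pair. For the rest of the block use the same noise.

Each component is a solution of \eqref{eq:main}. Since $V_-$ lies below $V_+$, each block produces the desired order with conditional probability at least $p/4$, and this order is never lost. This proves \eqref{eq:order}.

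{\sc Step 3.} The function $M$ is increasing and takes values in $[0,|\OO|]$. Hence \eqref{eq:order} gives $P_tM(u)-P_tM(\tilde u)\le Ce^{-ct}$. Exchanging $u$ and $\tilde u$, we get the same bound for the absolute value. In the coupling of Step 2 we then have
\[
\E\,\dd(u(t),\tilde u(t))\le P_tM(\tilde u)-P_tM(u)+2|\OO|\,\P\big(u(t)\not\le\tilde u(t)\big)\le Ce^{-ct}.
\]
Integrating in $\tilde u$ with respect to $\gamma$ yields \eqref{eq:local}.

In particular, $\gamma$ is the only invariant measure carried by $\cT$. Suppose that $\cT(\cC)$ and $\cT(\cC')$ have a common point. By \eqref{eq:local} their invariant measures coincide, so $\cC$ meets $\cC'$, and $\cC=\cC'$ by minimality.

\subsection{Conclusion}
For every $u\in X$, the set $\Gamma(u)$ contains a minimal set $\cC$, and therefore meets the interior of $\cT(\cC)$. This interior is thus reached from $u$ with positive probability at some time, and this is an open condition on $u$. Moreover, $P_t(u,\cT(\cC))$ is nondecreasing in $t$. By compactness there are distinct minimal sets $\cC_1,\dots,\cC_N$ and constants $T,p>0$ such that, with $\cT_i=\cT(\cC_i)$,
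\[
P_T\Big(u,\bigcup_i\cT_i\Big)\ge p\qquad\forall\,u\in\cK .
\]
Since $P_1(u,\cK)\ge\frac12$ for all $u\in X$, the Markov property gives $P_t(u,X\setminus\bigcup_i\cT_i)\le Ce^{-ct}$ on $X$. Every minimal set consequently meets some $\cT_i$, and so equals $\cC_i$.

The functions $P_t(\cdot,\cT_i)$ are upper semicontinuous, and they increase to limits $p_i$ uniformly and at an exponential rate. The $p_i$ are upper semicontinuous and add up to one, so they are continuous. Conditioning on the state at time $t/2$ and using \eqref{eq:local} proves (i). Integrating (i) against an invariant measure proves (ii).

For (iii), both solutions lie between those starting from $u_0\wedge\tilde u_0$ and from $u_0\vee\tilde u_0$. Hence
\[
\E\,\dd(u(t),\tilde u(t))\le P_tM(u_0\vee\tilde u_0)-P_tM(u_0\wedge\tilde u_0)\le Ce^{-ct}
\]
by (i), since $M$ is $1$-Lipschitz.

For (iv), note that $K^nu$ increases to $\ell_+$ at every point, hence uniformly by Dini's theorem. Given $y\in\cC_j$, there is therefore $y'\in\cC_i$ with $y'\ge y$. Then $P_tM(y')\ge P_tM(y)$, and so $\int M\,\d\gamma_i\ge\int M\,\d\gamma_j$. By symmetry equality holds. For the solutions starting from $y'$ and $y$ with the same noise, this gives
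\[
\E\,\dd(y'(t),y(t))=P_tM(y')-P_tM(y)\to0 .
\]
Thus $\gamma_i=\gamma_j$. \qed

\section{Proof of Theorem~\ref{thm:barriers}}\label{sec:barriers}

\subsection{Barriers cannot be crossed}
\begin{lem}\label{lem:invariance}
Let $v^-$ and $v^+$ be a lower and an upper barrier. Then $\{u\ge v^-\}$ and $\{u\le v^+\}$ are invariant sets. They are also preserved by the equation $\partial_tu=\eps\Delta u+f(u)$, $\partial_\bn u=0$.
\end{lem}
\begin{proof}
Both sets are closed and contain constants. Jumps preserve the first set because $J\ge0$. They preserve the second because they change $u$ only on $D$, where $v^+=\ell_+$.

Consider a solution with $u(0)\le v^+$ on a time interval $[0,T]$ without jumps. Let $L$ exceed the Lipschitz constant of $F$ on a compact neighborhood of the range of $u$. For small $\eta>0$ set $\varphi=u-\eta e^{Lt}$. Suppose that there is a first time $t_0>0$ at which $\varphi(t_0,\cdot)$ reaches $v^+$, say at the point $x_0$. Then $x_0\notin D$, so all the $g_k$ vanish at $x_0$. By \eqref{eq:path}, $u(\cdot,x_0)$ is differentiable and $\partial_tu=\eps\Delta u+F$ at that point. The function $\varphi(t_0,\cdot)$ is admissible and touches $v^+$ from below. Hence, at $(t_0,x_0)$,
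\[
0\le\partial_t\varphi=\eps\Delta\varphi+F(x_0,u)-L\eta e^{Lt_0}\le F(x_0,u)-F(x_0,\varphi)-L\eta e^{Lt_0}<0 ,
\]
a contradiction. Letting $\eta\to0$ gives $u\le v^+$. For $v^-$ the argument is symmetric, with a contact point outside $D_0$. By \eqref{eq:Ff}, it also applies with $f$ in place of $F$.
\end{proof}

\subsection{Construction of barriers}
Let $\cC$ be a minimal invariant set and let $e\in\cC$ be an equilibrium. Let $\cR^+$ be the set of images of $e$ under finite compositions of the maps $S_t$, $K_{g_*}$ and $K_z$. Define $\cR^-$ in the same way from $S_t$ and $K_{-g_*}$. Both sets are contained in $\cC$, the first lies above $e$, and the second lies below $e$. Put
\[
v^+=\sup\cR^+,\qquad v^-=\inf\cR^- .
\]

Any two elements of $\cR^+$ have a common upper bound in $\cR^+$. To see this, regard each as the result of a schedule of kicks, separated by periods of the flow $S_t$. Since $S_te=e$, an initial waiting period makes the two schedules equally long. Now perform the kicks of both schedules at their respective times. All the maps preserve order and all these kicks satisfy $Ku\ge u$, so the outcome dominates both elements. By compactness, it follows that
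\begin{equation}\label{eq:dini}
\text{if $\varphi$ is continuous and $\varphi<v^+$ on a compact set, then $\varphi<y$ there for some $y\in\cR^+$.}
\end{equation}
The symmetric statement holds for $\cR^-$.

\begin{lem}
The functions $v^+$ and $v^-$ are an upper and a lower barrier.
\end{lem}
\begin{proof}
We treat $v^+$, the other case being symmetric. It is lower semicontinuous and bounded below by $e$. For $x\in D$, Assumption \ref{B1} provides a kick that acts on the value at $x$ through a continuous map $\tau:I\to I$ with $\tau(r)>r$. The iterates of $\tau$ tend to $\ell_+$, so $v^+(x)=\ell_+$.

Suppose that an admissible $\varphi$ touches $v^+$ from below at a point $x_0$ where $v^+(x_0)<\ell_+$, and that $\eps\Delta\varphi+F(\cdot,\varphi)>0$ at $x_0$. After subtracting a small multiple of $\zeta_{x_0}$ from $\varphi$, we find $\eta>0$ and a closed ball $B$ centered at $x_0$ such that, within $\Ob$,
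\[
\varphi\le v^+\ \text{on }B,\qquad\varphi<v^+\ \text{on }\partial B,\qquad\eps\Delta\varphi+F(\cdot,\varphi+s)>\eta\ \text{on }B\text{ for }|s|\le\eta .
\]
By \eqref{eq:dini} there is $y_0\in\cR^+$ with $y_0>\varphi$ on $\partial B$. Choose $t_0\in(0,1]$ such that $S_ty_0>\varphi+\eta t$ on $\partial B$ for $t\le t_0$. Then choose $y\in\cR^+$ with $y\ge y_0$ and $y>\varphi-\eta t_0/2$ on $B$.

The function $\underline\varphi=\varphi+\eta(t-t_0/2)$ is a strict subsolution on $[0,t_0]\times B$, with $\partial_\bn\underline\varphi\le0$. It lies strictly below $S_ty$ at $t=0$ and on $\partial B$. By \eqref{eq:min}, a first contact between the two is impossible. Hence $(S_{t_0}y)(x_0)>\varphi(x_0)=v^+(x_0)$, which contradicts $S_{t_0}y\in\cR^+$.
\end{proof}

\subsection{Conclusion}
We claim that $\cT(\cC)=[v^-,v^+]$. This trap is invariant and contains $e$, so it contains $\cC$ and therefore $\cT(\cC)$. Conversely, let $u\in[v^-,v^+]$ and $\eta>0$. By \eqref{eq:dini} there are $y\in\cR^-$ and $y'\in\cR^+$ with $y<u+\eta$ and $y'>u-\eta$. The function $(u\vee y)\wedge y'$ lies between $y$ and $y'$ and is within $\eta$ of $u$. Hence $u\in\cT(\cC)$.

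Each $\cT_i$ is thus a trap. Every trap is invariant, so it contains some $\cC_i$ and then $\cT_i$. Since the $\cT_i$ are disjoint, they are exactly the minimal traps.

Suppose that $N=1$, and let $v^\pm$ be any barriers. The invariant sets $\{u\ge v^-\}$ and $\{u\le v^+\}$ both contain $\cC_1$, so $v^-\le v^+$.

Conversely, suppose that all lower barriers lie below all upper barriers, and write $\cT_i=[v_i^-,v_i^+]$. Choose $a\le b$ in $I$ with $a\le v_i^+$ and $v_i^-\le b$ for all $i$. The upper semicontinuous function $a\vee\max_iv_i^-$ lies below the lower semicontinuous function $b\wedge\min_iv_i^+$. By Hahn's insertion theorem there is a continuous function between them. It belongs to every $\cT_i$, so $N=1$. \qed

\section{Proof of Theorem~\ref{thm:geometry}}\label{sec:geometry}

We begin with a reduction. Let $v\not\equiv\ell$ be an upper barrier. Testing with a constant at a minimum point and using \eqref{eq:Ff}, we get $f(\min v)\le0$. Hence
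\begin{equation}\label{eq:gap}
\min v\in[-\beta,0]\cup[\beta,\ell]\qquad\text{for every upper barrier }v .
\end{equation}
In the same way, every lower barrier is at most $\beta$. By Theorem~\ref{thm:barriers},
\begin{equation}\label{eq:reduction}
\text{if every upper barrier is at least }\beta,\text{ then }N=1 .
\end{equation}
Note that the class of upper barriers depends only on $\OO$, $D$, $\eps$ and $f$.

\subsection{Proof of (i)}
We use the theorem of Casten--Holland \cite{CH} and Matano \cite{Ma}. It states that if $\OO$ is smooth, bounded and convex, and $e$ is a nonconstant solution of
\begin{equation}\label{eq:steady}
\eps\Delta e+f(e)=0\ \text{ in }\OO,\qquad\partial_\bn e=0\ \text{ on }\partial\OO,
\end{equation}
then the first Neumann eigenvalue of $-\eps\Delta-f'(e)$ is negative.

Let $S^0_t$ be the semiflow of $\partial_tu=\eps\Delta u+f(u)$, $\partial_\bn u=0$. It is a gradient flow with relatively compact orbits, and it preserves $\cT_i$ by Lemma~\ref{lem:invariance}. The solutions of \eqref{eq:steady} in $\cT_i$ thus form a nonempty compact set. Choose one, $e$, with the largest integral. With $K$ as in \ref{A5}, the strong maximum principle gives $e<S^0_1Ke\in\cT_i$.

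Suppose that the first eigenvalue at $e$ is negative, with positive eigenfunction $\psi$. For small $\eta>0$, the function $e+\eta\psi$ is a subsolution and belongs to $\cT_i$. Its orbit increases to a solution of \eqref{eq:steady} in $\cT_i$ with a larger integral, which is impossible. Therefore $e$ is constant and $f'(e)\le0$, that is, $e=\pm\beta$. Since the $\cT_i$ are disjoint, $N\le2$.

Now let $\OO=(0,1)$, let $v$ be an upper barrier, and fix $x_1\in D\cap\OO$. Choose $r_0\in I\cap(-2\beta,-\beta)$. For $\eta>0$ solve
\[
Y(0)=\beta,\qquad Y'=-\big(2[\Phi(Y)+\eta(Y+2\beta)]/\eps\big)^{1/2}
\]
up to the finite time at which $Y=r_0$. Then $\eps Y''+f(Y)=\eta>0$.

Suppose that, for some $s\le x_1$, the translate $Y(\cdot-s)$ reaches $v$ at a point of $[x_1,1]$, and take the smallest such $s$. The contact point differs from $x_1$, where $v=\ell$. The value there is at least $-\beta>r_0$. So $Y(\cdot-s)$ touches $v$ from below, and it is admissible because $Y'<0$. This contradicts the definition of a barrier. Hence $v>Y(\cdot-x_1)$ on the part of $[x_1,1]$ where the right side is defined.

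As $\eta\to0$, $Y$ converges to $\beta$ locally uniformly on $[0,\infty)$. Thus $v\ge\beta$ on $[x_1,1]$, and by symmetry on $[0,x_1]$. We conclude by \eqref{eq:reduction}.

\subsection{A transition profile}
\begin{lem}\label{lem:profile}
Let $b>0$. For small $\eps$ there are numbers $h\asymp\eps^{1/4}$ and $\lambda=O(\sqrt\eps\,|\ln\eps|)$, and a continuous nondecreasing function $U:\R\to(-\beta,\ell]$, such that $U=-\beta+h$ on $(-\infty,0]$, $U=\ell$ on $[\lambda,\infty)$, $U\in C^2(-\infty,\lambda)$, $U'>0$ on $(0,\lambda)$, and
\begin{equation}\label{eq:profile}
\eps U''+f(U)<b\,\eps U'\qquad\text{on }(-\infty,\lambda).
\end{equation}
\end{lem}
\begin{proof}
Fix a smooth function $\omega\ge0$ with integral one, supported in $(-\beta/2,\beta/2)$. Let $c_1>0$ be the minimum of $\Phi$ on $[-\beta/2,\beta/2]$, and put $\eta=b\sqrt{c_1\eps}/(2\max\omega)$. Define the small number $h>0$ by $\Phi(-\beta+2h)=\eta/2$, so that $h\asymp\eps^{1/4}$. With $a=-\beta+h$, define $G$ on $[a,\ell)$ by
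\[
G(a)=0,\qquad G'(r)=\min\Big\{1,\Big(\frac{r-a}h\Big)^{1/3}\Big\}\,\Phi'(r)+\eta\,\omega(r).
\]
Since $\Phi'(r)\ge c(r+\beta)$ on $[-\beta,-\beta/2]$, we have for small $\eps$
\[
G(r)\ge\begin{cases}
c\,h^{2/3}(r-a)^{4/3}&\text{on }[a,a+h],\\
c\,(r+\beta)^2&\text{on }[a+h,-\beta/2],\\
c_1/2&\text{on }[-\beta/2,\beta/2],\\
\Phi(r)+\eta/2&\text{on }[\beta/2,\ell).
\end{cases}
\]
These bounds and \ref{B2} give $\lambda:=\int_a^\ell\sqrt{\eps/(2G)}\,\d r=O(\sqrt\eps\,|\ln\eps|)$. Define $U$ on $[0,\lambda)$ by $s=\int_a^{U(s)}\sqrt{\eps/(2G)}\,\d r$, and extend it by the values $a$ and $\ell$.

On $(0,\lambda)$ we have $\eps U'=\sqrt{2\eps G(U)}$ and $\eps U''=G'(U)$. Both tend to zero as $s\to0$, so $U$ is $C^2$ across $0$. Moreover $\eps U''+f(U)\le\eta\,\omega(U)$ on $(0,\lambda)$. Where $\omega(U)>0$ we have $b\eps U'\ge b\sqrt{c_1\eps}>\eta\,\omega(U)$, and elsewhere $b\eps U'>0$. On $(-\infty,0]$, \eqref{eq:profile} reduces to $f(a)<0$.
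\end{proof}

\subsection{Proof of (ii)}
Suppose that there are $\eps_n\to0$ and corresponding upper barriers $v_n$ with $\min v_n<\beta$. By \eqref{eq:reduction}, it is enough to deduce that some shelter misses $D$. By \eqref{eq:gap} we have $v_n\ge-\beta$ and $\min v_n\le0$. Hence
\[
\Sigma=\Big\{x\in\Ob:\ \liminf_{n\to\infty,\ y\to x}v_n(y)\le0\Big\}
\]
is nonempty and compact. It misses the open set $D$, on which $v_n=\ell$. We show that it is a shelter.

{\sc Step 1.} \emph{On each compact subset of $\Ob\setminus\Sigma$ we have $v_n\ge\beta-C\eps_n$ for large $n$.}

Let $x_0\notin\Sigma$. There are $r_1\in(0,\beta)$ and a neighborhood $V$ of $x_0$ on which $v_n\ge r_1$ for large $n$. Composing $\zeta_{x_0}$ with a cutoff, we obtain $\zeta\in C^2(\Ob)$ such that $\zeta\ge0$, $\partial_\bn\zeta=0$, $\zeta=0$ near $x_0$, and $\zeta=2\beta$ outside $V$.

Suppose that $m_n=\min(v_n+\zeta)<\beta$. The minimum is then attained at a point $x_n\in V$ with $v_n(x_n)\in[r_1,\beta)$. Testing with $m_n-\zeta$ gives $f(v_n(x_n))\le C\eps_n$. Since $f(r)\ge c(\beta-r)$ on $[r_1,\beta]$, we get $m_n\ge v_n(x_n)\ge\beta-C\eps_n$. In all cases, $v_n\ge\beta-C\eps_n$ near $x_0$.

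{\sc Step 2.} Suppose that the defining property of a shelter fails for some $\phi$ at $x_0\in\Sigma$. Replace $\phi$ by its second order Taylor polynomial minus a small multiple of $|x-x_0|^2$. The property still fails, and the maximum is now strict. Let $\rho$ be the signed distance to $\{\phi=\phi(x_0)\}$, positive where $\phi>\phi(x_0)$. It is smooth near $x_0$, and
\[
\Delta\rho(x_0)=|\nabla\phi(x_0)|^{-1}\tr_{\nabla\phi(x_0)^\perp}D^2\phi(x_0)>0 .
\]
There are therefore $b>0$ and a closed ball $B$ centered at $x_0$ such that $\Delta\rho\ge b$ on $B$, $\partial_\bn\rho<0$ on $B\cap\partial\OO$, and $\rho<0$ on $\Sigma\cap\partial B$. Choose $\tau>0$ such that the compact set $E=\Ob\cap\partial B\cap\{\rho\ge-2\tau\}$ misses $\Sigma$.

Take $U,h,\lambda$ from Lemma~\ref{lem:profile} with $\eps=\eps_n$. For large $n$ we have $\lambda<\tau$. Since $h\asymp\eps_n^{1/4}$, Step 1 also gives $v_n>\beta-h$ on $E$. For $s\ge-\tau$ define on $B\cap\Ob$
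\[
\varphi_s=-U(s-\rho)\le\beta-h .
\]
Where $\varphi_s>-\ell$, this function is $C^2$ and $\partial_\bn\varphi_s=U'\partial_\bn\rho\le0$. Moreover, by \eqref{eq:profile},
\[
\eps_n\Delta\varphi_s+f(\varphi_s)=-\eps_nU''-f(U)+\eps_nU'\Delta\rho>0 .
\]
On $\partial B$ we have $\varphi_s<v_n$: this is clear on $E$, and $\varphi_s=-\ell$ at the remaining points. For large $s$ we have $\varphi_s\equiv-\ell$.

If $\varphi_s\ge v_n$ at some point for some $s\ge-\tau$, take the largest such $s$. Then $\varphi_s$ touches $v_n$ from below at a point of $B\setminus\partial B$, which contradicts the definition of a barrier. Hence $v_n>\varphi_{-\tau}$ on $B\cap\Ob$. But $\varphi_{-\tau}=\beta-h$ where $\rho\ge-\tau$, that is, on a fixed neighborhood of $x_0$. Since this holds for all large $n$, we get $x_0\notin\Sigma$, a contradiction. This proves (ii).

\subsection{Proof of (iii) and (iv)}
\begin{lem}\label{lem:super}
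Let $\rho$ be a Lipschitz function on $\Ob$, and let $b,\delta>0$ be such that $\rho\ge\delta$ on $D$. Suppose that every admissible $\psi$ touching $\rho$ from below at a point $x_0$ with $0<\rho(x_0)<\delta$ satisfies
\[
|\nabla\psi(x_0)|=1,\qquad\Delta\psi(x_0)\le-b .
\]
Then, for small $\eps$, $v=U(\rho)$ is an upper barrier and $-v$ is a lower barrier.
\end{lem}
\begin{proof}
Take $\eps$ so small that $\lambda<\delta$. Then $v=\ell$ on $D$. Let an admissible $\varphi$ touch $v$ from below at a point $x_0$ with $\rho(x_0)<\lambda$. There $F=f$.

If $\rho(x_0)>0$, then $\psi=U^{-1}(\varphi)$ is admissible and touches $\rho$ from below. Hence, at $x_0$,
\[
\eps\Delta\varphi+f(\varphi)\le\eps U''-b\eps U'+f(U)<0 .
\]
If $\rho(x_0)\le0$, then $v=-\beta+h+o(|x-x_0|^2)$, because $\rho$ is Lipschitz and $U'(0)=U''(0)=0$. Applying \eqref{eq:min} to $\eta|x-x_0|^2-\varphi$ for each $\eta>0$ gives $\Delta\varphi(x_0)\le0$. Also $f(-\beta+h)<0$. Thus $v$ is an upper barrier. Since $f$ is odd and $-v=-\ell$ on $D\supset D_0$, the function $-v$ is a lower barrier.
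\end{proof}

We prove (iv) first. Let $\Sigma_j=\{\rho_j\le0\}$, $1\le j\le m$, be the strict shelters. For small $\delta$ the sets $\{\rho_j\le\delta\}$ are pairwise disjoint and miss $\overline D$, and each $\rho_j$ satisfies the assumptions of Lemma~\ref{lem:super}. Indeed, contact at a point of $\partial\OO$ would give $\partial_\bn\psi\ge\partial_\bn\rho_j>0$. At an interior contact point, $\nabla\psi=\nabla\rho_j$ and $\Delta\psi\le\Delta\rho_j$.

Let $v_j=U(\rho_j)$. For $A\subset\{1,\dots,m\}$ consider the set
\[
\{u\in X:\ u\le v_j\text{ for }j\in A,\quad u\ge-v_j\text{ for }j\notin A\}.
\]
It contains any $u\in X$ that equals $-\beta$ on $\{\rho_j\le\delta\}$ for $j\in A$, and $\beta$ on $\{\rho_j\le\delta\}$ for $j\notin A$. It is therefore invariant, by Lemma~\ref{lem:invariance}. These $2^m$ sets are pairwise disjoint, because $v_j<0$ on $\Sigma_j$. Each contains a minimal invariant set, so $N\ge2^m$.

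For (iii), let $\Sigma$ be a shelter that misses $\overline D$. It need not be smooth or strict, so we thicken it by balls of variable radius. Fix $\delta\in(0,1)$ with $3\delta\le\dist(\Sigma,D)$. For a small $\eta>0$ put
\[
w(y)=\delta(1+\eta|y|^2),\qquad\rho(x)=\min_{y\in\Sigma}\{|x-y|-w(y)\}.
\]
We take $\eta$ so small that $w\le2\delta$ on $\Ob$. Then $\rho$ is Lipschitz, $\rho<0$ on $\Sigma$, and $\rho\ge\delta$ on $D$. In what follows, $C$ depends only on $\OO$.

Let an admissible $\psi$ touch $\rho$ from below at $x_0$, where $0<\rho(x_0)<\delta$. Let $y_0\in\Sigma$ attain the minimum defining $\rho(x_0)$, and set
\[
s=|x_0-y_0|\in[\delta,3\delta],\qquad\xi=(x_0-y_0)/s .
\]
The function $|x-y_0|-\psi(x)$ has a local minimum over $\Ob$ at $x_0$. If $x_0\in\partial\OO$, then \eqref{eq:uc} gives $\partial_\bn\psi(x_0)\ge\xi\cdot\bn(x_0)>0$, which is excluded. Hence $x_0\in\OO$ and
\begin{equation}\label{eq:radial}
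\nabla\psi(x_0)=\xi,\qquad D^2\psi(x_0)[\xi,\xi]\le0 .
\end{equation}
Let $p=\xi+\nabla w(y_0)$. Since $|\nabla w|\le C\delta\eta$, for small $\eta$ we have $p\ne0$, and there is a rotation $R$ with $Rp=|p|\xi$ and $\|R-\mathrm{Id}\|\le C\delta\eta$. Define
\[
x(y)=x_0+R(y-y_0),\qquad\phi(y)=\psi(x(y))+w(y)-|x(y)-y| .
\]
For $y\in\Sigma$ near $y_0$ we have $\psi(x(y))\le\rho(x(y))\le|x(y)-y|-w(y)$, with equality at $y_0$. So $\phi|_\Sigma$ has a local maximum at $y_0$. Its gradient there is
\[
\nabla\phi(y_0)=R^T\xi+\nabla w(y_0)-(R-\mathrm{Id})^T\xi=p .
\]
If $y_0\in\partial\OO$, then \eqref{eq:uc} gives $p\cdot\bn(y_0)\le-k_0\delta+C\delta\eta<0$ for small $\eta$. The shelter property therefore applies. Since $R$ maps $p^\perp$ onto $\xi^\perp$, it yields
\[
0\ge\tr_{p^\perp}D^2\phi(y_0)\ge\tr_{\xi^\perp}D^2\psi(x_0)+(d-1)\Big(2\delta\eta-\frac{\|R-\mathrm{Id}\|^2}{s}\Big).
\]
The last fraction is at most $C\delta\eta^2\le\delta\eta$. Adding \eqref{eq:radial}, we obtain $\Delta\psi(x_0)\le-(d-1)\delta\eta$.

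Lemma~\ref{lem:super} now applies with $b=(d-1)\delta\eta$. On $\Sigma$ the upper barrier $v=U(\rho)$ is negative, so the lower barrier $-v$ does not lie below it. Theorem~\ref{thm:barriers} gives $N\ge2$, and (i) gives $N=2$. \qed

\subsection{Proof of Corollary~\ref{cor}}
(a) It suffices to show that $\partial\OO$ is a shelter. At a local maximum of $\phi|_{\partial\OO}$ with $\partial_\bn\phi<0$, the gradient is normal to $\partial\OO$, and
\[
0\ge\Delta_{\partial\OO}\phi=\tr_{\bn^\perp}D^2\phi-H\partial_\bn\phi\ge\tr_{\bn^\perp}D^2\phi,
\]
because the mean curvature $H$ of $\partial\OO$ is nonnegative.

(b) A single point is not a shelter. So the maximum of $|x-x_*|^2$ over a shelter is attained at a point $x_0\ne x_*$. The Hessian of this function is positive definite, which forces $x_0\in\partial\OO$ and $(x_0-x_*)\cdot\bn(x_0)\ge0$. Hence $x_0\in D$.

(c) The circle and the diameters are shelters, which gives the second statement. For the first, suppose that a shelter $\Sigma$ misses $D$. Let $V$ be the component of $\Ob\setminus\Sigma$ that contains $D$.

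We claim that $V$ is convex. Otherwise, join two points $a,a'\in V$ with $[a,a']\cap\Sigma\ne\emptyset$ by a polygonal path in $V$. Let $a''$ be the first point of the path such that $[a,a'']$ meets $\Sigma$. The intersection is a compact subset of the open segment, which lies in $\OO$. The preceding segments sweep out a triangle free of $\Sigma$ on one side of $[a,a'']$. In suitable coordinates there is thus a thin rectangle in $\OO$, centered on the axis $\{x_2=0\}$, in which $\Sigma$ lies in $\{x_2\le0\}$, meets the axis, and avoids the vertical sides. For small $\eta>0$, the function $x_2+\eta|x|^2$ attains its maximum over this part of $\Sigma$ in the interior of the rectangle. This contradicts the shelter property.

The center of the disk belongs to $V$. If it did not, the relatively open convex set $V$ would lie on one side of a diameter and miss it, whereas $D$ meets that diameter.

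Suppose that $V$ does not contain the whole circle. Since $V$ meets the circle, some arc of $V\cap\partial\OO$ has an endpoint $x_0\in\Sigma$. Choose coordinates with origin $x_0$, such that $\OO\subset\{x_2>0\}$ and the arc leaves $x_0$ in the direction of negative $x_1$. The convex set $V$ contains this arc and a neighborhood of the center. Hence, for some $\eta>0$, we have $\Sigma\subset\{x_1\ge\eta x_2\ge0\}$ near $x_0$. The function $\phi=\frac\eta2x_2-x_1+|x|^2$ then has a local maximum on $\Sigma$ at $x_0$, with $\partial_\bn\phi<0$ and $D^2\phi>0$. This is again a contradiction.

So $V$ contains the circle and, being convex, equals $\Ob$. This is impossible since $\Sigma\ne\emptyset$. Hence $D$ meets every shelter, and Theorem~\ref{thm:geometry}(ii) applies. \qed

\appendix
\section{Pathwise estimates}\label{app}

We remove the Wiener noise by the change of variables of Doss and Sussmann \cite{Do,Su}. Let $\mathcal Q_T$ be the space of paths $Q:[0,T]\to C^3(\Ob)$ with $Q(0)=0$, $\partial_\bn Q=0$ and finite $\frac13$-H\"older seminorm $\|Q\|$. For $Q\in\mathcal Q_T$ consider
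\begin{equation}\label{eq:path}
\partial_t\big(\Lambda(u)-Q\big)=\frac{\eps\Delta u+F(x,u)}{\sigma(u)},\qquad\partial_\bn u=0,\qquad u(0)=u_0 .
\end{equation}
A solution is a function $u\in C([0,T];X)$ such that $\sup_{t}t^{1/2}\|\nabla u(t)\|_\infty<\infty$, $\Lambda(u)-Q\in C^{1,2}((0,T]\times\Ob)$, and \eqref{eq:path} holds pointwise.

We use standard facts on the Neumann heat semigroup, for which see \cite{Lu}. It is strongly continuous on $C(\Ob)$, preserves upper and lower bounds, and satisfies $\|\nabla e^{t\eps\Delta}u\|_\infty\le Ct^{-1/2}\|u\|_\infty$ for $t\le1$. For positive times, a bounded source term gives a solution with H\"older continuous gradient, and a H\"older continuous source term gives a solution of class $C^{1,2}$.

\begin{lem}\label{lem:path}
For $u_0\in X$ and $Q\in\mathcal Q_T$, problem \eqref{eq:path} has a unique solution, which depends continuously on $(u_0,Q)$ in $C([0,T];X)$. Moreover:
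\begin{enumerate}[(i)]
\item if $u_0\le\tilde u_0$ and $u_0\ne\tilde u_0$, then the solutions with the same $Q$ satisfy $u(t)<\tilde u(t)$ for $t>0$;
\item for $t>0$, the norm $\|\Lambda(u(t))\|_{C^1}$ is bounded in terms of $t$, $T$ and $\|Q\|$, independently of $u_0$;
\item $\|u(t)-e^{t\eps\Delta}u_0\|_\infty\le Ct^{1/3}$, where $C$ depends only on bounds for $T$, $\|Q\|$ and $\|\Lambda(u_0)\|_\infty$;
\item if $g\in\mathcal G$ and $Q(t)=tg/T$, then $u(T)\to K_gu_0$ as $T\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
{\sc Step 1: local existence.} Let $\Theta(a,r)=\Lambda^{-1}(\Lambda(r)+a)$ and write $u=\Theta(Q,v)$. Then \eqref{eq:path} becomes $\partial_tv=\eps\Delta v+H(t,x,v,\nabla v)$ with $\partial_\bn v=0$, where
\[
H(t,x,r,p)=\frac{\eps\big(\Theta_{rr}|p|^2+2\Theta_{ar}\nabla Q\cdot p+\Theta_{aa}|\nabla Q|^2+\Theta_a\Delta Q\big)+F(x,\Theta)}{\Theta_r}
\]
and $\Theta$ and its derivatives are evaluated at $(Q(t,x),r)$. Since $\Theta(0,r)=r$, the coefficient of $|p|^2$ and its derivative in $r$ are $O(t^{1/3})$. So, for $r$ in a compact subinterval of $I$,
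\begin{equation}\label{eq:H}
|H|+|\partial_rH|\le C(1+t^{1/3}|p|^2),\qquad|\partial_pH|\le C(1+t^{1/3}|p|).
\end{equation}
Replacing $Q$ by $\tilde Q$ changes $H$ by at most $C\|Q-\tilde Q\|(1+t^{1/3}|p|^2)$.

Use the norm $\sup_{t\le\tau}(\|v(t)\|_\infty+t^{1/2}\|\nabla v(t)\|_\infty)$, and take a ball around $e^{t\eps\Delta}u_0$ so small that its elements have values in a compact subinterval of $I$. By \eqref{eq:H}, on this ball the source term at time $s$ and its Lipschitz constant are at most $Cs^{-2/3}$. Since
\[
\int_0^t\big(1+t^{1/2}(t-s)^{-1/2}\big)s^{-2/3}\,\d s\le Ct^{1/3},
\]
the Duhamel map is a contraction of the ball for some $\tau$ that depends only on bounds for $\|Q\|$ and $\|\Lambda(u_0)\|_\infty$. The fixed point depends continuously on $(u_0,Q)$ and satisfies (iii) on $[0,\tau]$. It is a classical solution for $t>0$, by the two regularity statements recalled above.

{\sc Step 2: comparison.} The difference of two solutions $v$ and $\tilde v$ solves a linear parabolic equation with Neumann conditions, whose coefficients are bounded away from $t=0$. By \eqref{eq:H}, the coefficient of order zero is $O(t^{-2/3})$, which is integrable. The maximum principle gives
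\[
\max(v-\tilde v)_+(t)\le C\max(v-\tilde v)_+(s)\qquad\text{for }0<s<t,
\]
with $C$ independent of $s$. Letting $s\to0$ proves uniqueness and preservation of order. The strong maximum principle and Hopf's lemma then give (i).

{\sc Step 3: global bounds.} Put $w=\Lambda(u)$ and $y=w-Q$. Then
\begin{equation}\label{eq:y}
\partial_ty=\eps\Delta w+\eps\sigma'(u)|\nabla w|^2+F(x,u)/\sigma(u).
\end{equation}
At a spatial maximum of $y$, \eqref{eq:min} gives $\nabla w=\nabla Q$ and $\Delta w\le\Delta Q$. By \ref{A1} and \ref{A4}, we have $\partial_ty\le-cy^2$ there as soon as $y\ge C$. Minima are treated in the same way. Hence
\begin{equation}\label{eq:apriori}
\|y(t)\|_\infty\le C+\min\{\|y(0)\|_\infty,\,C/t\},
\end{equation}
where $C$ depends only on $\sup_t\|Q(t)\|_{C^2}$. We can therefore repeat Step 1 on intervals of fixed length, using the increments of $Q$. This gives global existence, continuous dependence and (iii). Restarting shortly before time $t$ and using \eqref{eq:apriori} gives (ii).

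{\sc Step 4: proof of (iv).} Here $\sup_t\|Q(t)\|_{C^2}$ does not depend on $T$, so $y$ is bounded uniformly in $T$. Given $\eta>0$, choose $w_0\in C^2(\Ob)$ with $\partial_\bn w_0=0$ and $\|w_0-\Lambda(u_0)\|_\infty<\eta$. By \eqref{eq:min} and \eqref{eq:y}, we have $\partial_ty\le C_\eta$ at a spatial maximum of $y-w_0$, and $\partial_ty\ge-C_\eta$ at a minimum. Thus $\|\Lambda(u(T))-g-\Lambda(u_0)\|_\infty\le2\eta+C_\eta T$.
\end{proof}

By \ref{A2}, the path $Q=\sum_kg_kW_k$ belongs almost surely to $\mathcal Q_T$ for every $T$. We define the solution of \eqref{eq:main} by solving \eqref{eq:path}, with the increments of $Q$, between consecutive atoms of $\mu$, and by applying $K_z$ at each atom $(t,z)$. There are finitely many atoms in bounded time intervals. The resulting process is adapted, and it is Markov because the noise has independent stationary increments.

Between jumps, $\Lambda(u(\cdot,x))$ is a semimartingale whose quadratic variation grows at rate $q(x)$. It\^o's formula applied to $\Lambda^{-1}$ therefore produces the term $\frac12q\sigma\sigma'$, and the definition of $F$ shows that $u$ solves \eqref{eq:main}.

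\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Item (a) follows from Lemma~\ref{lem:path}(i) and \ref{A3}. The Feller property follows from pathwise continuity in $u_0$.

For the rest of (b), choose $\tau\in(0,1)$ and $L$ such that, with probability at least $1-\eta$, there is no jump in $(t-\tau,t]$ and the increments of $Q$ on that interval have seminorm at most $L$. On this event, Lemma~\ref{lem:path}(ii) places $u(t)$ in a compact subset of $X$ that depends only on $\tau$ and $L$. The same set contains $S_tu$, which corresponds to $Q=0$.

The semiflow $S_t$ is the $L^2$ gradient flow of $\int_\OO\big(\frac\eps2|\nabla u|^2-\int^uF(x,r)\,\d r\big)\,\d x$. By parabolic regularity, its orbits for $t\ge1$ are relatively compact in $C^1(\Ob)$. Hence (c) is LaSalle's invariance principle.

For (d), note that $\P(\|Q\|<\eta)>0$ for every $\eta>0$. Indeed, $\|Q\|\le\sum_k\|g_k\|_{C^3}[W_k]_{1/3}$, where $[W_k]_{1/3}$ is the H\"older seminorm. The terms of this series are independent, each is arbitrarily small with positive probability, and their expectations are summable. By the Cameron--Martin theorem, every ball around a path $tg/T$ with $g\in\mathcal G$ also has positive probability. The absence of jumps is an independent event of positive probability. Continuity in $Q$ now gives $S_tu\in\supp P_t(u,\cdot)$ and, together with Lemma~\ref{lem:path}(iv), $K_gu\in\Gamma(u)$.

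Finally, let $z\in Z$ and $\tau>0$. With positive probability, $\|Q\|\le1$ on $[0,\tau]$ and there is exactly one jump in $(0,\tau)$, with mark in a prescribed neighborhood of $z$. Apply Lemma~\ref{lem:path}(iii) before and after the jump. It shows that the solution at time $\tau$ is arbitrarily close to $K_zu$ if $\tau$ and the neighborhood are small. Hence $K_zu\in\Gamma(u)$.
\end{proof}

\begin{remark}
Suppose that, in the case \eqref{eq:FH}, the assumptions of \cite{DFSZ} hold as well. Our solution then coincides with the one constructed there, by the $L^2$ uniqueness argument of that paper. Their solutions depend continuously on the datum in $L^2(\OO)$. Approximating the datum by elements of $X$ and using Lemma~\ref{lem:basic}(b), one sees that their solutions belong to $X$ almost surely at time $1$. Hence the invariant measures in the sense of \cite{DFSZ} are exactly those classified above.
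\end{remark}

\end{document}
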